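\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\va}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\anc}{\trianglelefteq}
\newcommand{\nanc}{\ntrianglelefteq}
\newcommand{\V}{\mathbb{V}}
\newcommand{\tsc}{\textsuperscript}

\begin{document}

\title[Amalgamation in idempotent residuated lattices]{Amalgamation in commutative idempotent residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety of semilinear commutative idempotent residuated lattices has the amalgamation property, and exactly sixty of its subvarieties do. Fussner, Metcalfe, and Santschi asked whether this number remains finite without semilinearity. We prove that continuum many locally finite varieties of commutative idempotent residuated lattices have the superamalgamation property, so that continuum many axiomatic extensions of the full Lambek calculus with exchange, contraction, and mingle have Craig interpolation. We also construct continuum many locally finite varieties with the amalgamation property that contain all the semilinear algebras. Finally, we show that the variety generated by the commutative conservative residuated lattices is not locally finite, fails amalgamation, and has exactly $\aleph_0$ subvarieties with the amalgamation property.
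\end{abstract}

\maketitle

\section{Introduction}

A \emph{residuated lattice} $\m A=\langle A,\mt,\jn,\cdot,\ld,/,\ut\rangle$ consists of a lattice and a monoid on the same set, together with two operations satisfying $xy\le z\iff y\le x\ld z\iff x\le z/y$. It is \emph{idempotent} if $xx=x$ for all $x$, \emph{conservative} if $xy\in\{x,y\}$ for all $x,y$, and \emph{semilinear} if it is a subdirect product of chains. When the product is commutative, the two residuals are written $x\to y$. Varieties of residuated lattices determine axiomatic extensions of the full Lambek calculus, and in the commutative case the amalgamation property of a variety is equivalent to deductive interpolation for its logic (see~\cite{GJKO07,MMT14}).

Gil-F\'erez, Jipsen, and Metcalfe~\cite{GJM20} proved that the variety $\va{SemCIdRL}$ of semilinear commutative idempotent residuated lattices, which is locally finite by~\cite{Raf07}, has the amalgamation property. They also found a noncommutative variety with this property. Fussner and Galatos~\cite{FG} then studied amalgamation for semiconic idempotent residuated lattices, and Fussner, Metcalfe, and Santschi~\cite{FMS} showed that the property holds for continuum many noncommutative varieties of semilinear idempotent residuated lattices, but for exactly sixty subvarieties of $\va{SemCIdRL}$. They left open whether it holds for only finitely many subvarieties of the variety $\va{CIdRL}$ of all commutative idempotent residuated lattices~\cite[Section~1]{FMS}. Without idempotence, Fussner and Santschi~\cite{FS} obtained continuum many commutative varieties with the amalgamation property, but none of the corresponding logics has Craig interpolation.

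The aim of this paper is to answer the question of~\cite{FMS}. Our main result (Theorem~\ref{thm:main}) is that \emph{continuum many locally finite subvarieties of $\va{CIdRL}$ have the superamalgamation property}. Since the language is finite, this is the largest possible number. It follows that continuum many axiomatic extensions of the full Lambek calculus with exchange, contraction, and mingle have Craig interpolation (Corollary~\ref{cor:craig}). We know of no earlier uncountable family with Craig interpolation even among all extensions of the calculus with exchange.

In Section~\ref{sec:simple}, we build a simple commutative idempotent residuated lattice from any finite Boolean algebra with a distinguished downset (Theorem~\ref{thm:R}). In Section~\ref{sec:trees}, we extend the Catalan sums of~\cite{GJM20} to sums along plane trees. These allow us to insert an arbitrary class $\va K$ of finite algebras into the finite commutative idempotent chains, giving a class $\va K^\sharp$ (Theorem~\ref{thm:sharp}). In Section~\ref{sec:conservative}, we turn to the variety $\va{CCsRL}$ generated by the commutative conservative residuated lattices. We show that it is not locally finite (Proposition~\ref{prop:notlf}), but that its conservative members of bounded depth generate a locally finite variety (Theorem~\ref{thm:wqo}).

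Section~\ref{sec:ap} contains the amalgamation results. Besides the main theorem, we prove that the passage from $\va K$ to $\va K^\sharp$ preserves amalgamation. The case $\va K=\emptyset$ is the theorem of~\cite{GJM20}, and other choices give continuum many locally finite varieties above $\va{SemCIdRL}$ with the amalgamation property (Theorem~\ref{thm:above}). We also prove that $\va{CCsRL}$ fails the property (Corollary~\ref{cor:fail}) and has exactly $\aleph_0$ subvarieties that satisfy it (Theorem~\ref{thm:countable}). The number of subvarieties with the amalgamation property therefore grows from $60$ to $\aleph_0$ to $2^{\aleph_0}$ along
\[
\va{SemCIdRL}\subseteq\va{CCsRL}\subseteq\va{CIdRL}.
\]

\section{Preliminaries}\label{sec:prelim}

Following~\cite{GJM20}, we write $\va{IdRL}$ for the variety of idempotent residuated lattices, and $\va{CsRL}$ and $\va{SemIdRL}$ for the subvarieties generated by its conservative members and by its chains. By J\'onsson's Lemma, the subdirectly irreducible members of $\va{CsRL}$ are conservative. Table~\ref{tab} records local finiteness (LF), the finite embeddability property (FEP), and the amalgamation property (AP) for these varieties. The entries without a superscript appear already in~\cite[Table~1]{GJM20}, and the other entries of the first three columns of properties are listed there as open.

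\begin{table}[ht]
\begin{tabular}{|l|l|l|l|l|}
\hline
Variety & LF & FEP & AP & Subvarieties with AP\\
\hline
\va{IdRL} & no & yes\tsc{Prop.~\ref{prop:fep}} & no\tsc{\cite{JS}} & $2^{\aleph_0}$\,\tsc{\cite{FMS}}\\
\va{CIdRL} & no & yes & yes & $2^{\aleph_0}$\,\tsc{Thm.~\ref{thm:main}}\\
\va{CsRL} & no & yes & no\tsc{Cor.~\ref{cor:fail}} & $2^{\aleph_0}$\,\tsc{\cite{FMS}}\\
\va{CCsRL} & no\tsc{Prop.~\ref{prop:notlf}} & yes & no\tsc{Cor.~\ref{cor:fail}} & $\aleph_0$\,\tsc{Thm.~\ref{thm:countable}}\\
\va{SemIdRL} & no & yes & no\tsc{\cite{FG}} & $2^{\aleph_0}$\,\tsc{\cite{FMS}}\\
\va{SemCIdRL} & yes & yes & yes & $60$\,\tsc{\cite{FMS}}\\
\hline
\end{tabular}
\medskip
\caption{Varieties of idempotent residuated lattices.}\label{tab}
\end{table}

The entry for the finite embeddability property follows quickly from the theorem of Green and Rees~\cite{GR52} that finitely generated idempotent semigroups are finite. We include the argument to complete the table.

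\begin{proposition}\label{prop:fep}
$\va{IdRL}$ has the finite embeddability property.
\end{proposition}

\begin{proof}
Let $X$ be a finite subset of $\m A\in\va{IdRL}$. The submonoid generated by $X$ is finite, so the set $S$ of nonempty joins of its elements is finite and closed under joins and products. Adjoin to $S$ a new least element that is absorbing for the product. The result is a finite lattice whose product distributes over all joins, and hence a finite member of $\va{IdRL}$. Meets and residuals are greatest solutions of inequalities in the order and product, so they keep their values from $\m A$ whenever these values lie in $S$.
\end{proof}

Let $\m A\in\va{CIdRL}$. An element $x$ is \emph{negative} if $x\le\ut$ and \emph{positive} if $\ut\le x$. If $xy\le\ut$, then $xy=x\mt y$, and the negative elements form a distributive lattice~\cite[Lemma~2.1]{GJM20}. For negative $n$, the relation $\theta_n=\{(x,y):nx=ny\}$ is a congruence. We denote the quotient by $\m A/n$, and note that
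\[
x/\theta_n\le y/\theta_n\iff nx\le y\iff n\le(x\to y)\mt\ut.
\]
If $\m A$ is finite, every congruence has this form (see~\cite{GJKO07}). Call a negative element $n$ \emph{irreducible} if $n=x\jn y$ implies $n\in\{x,y\}$. The least element counts as irreducible, so every negative element of a finite algebra is a nonempty join of irreducible elements. The unit of $\m A/n$ is irreducible if and only if $n$ is, and a finite algebra has an irreducible unit if and only if it is trivial or subdirectly irreducible.

A class of algebras is \emph{uniformly locally finite} if for each $k$ there is a finite bound on the size of the $k$-generated subalgebras of its members. We call a nonempty class $\va K$ of finite members of $\va{CIdRL}$ \emph{basic} if it is uniformly locally finite, is closed under subalgebras and homomorphic images, and all its members have an irreducible unit. The variety generated by $\va K$ is denoted by $\V(\va K)$.

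\begin{lemma}\label{lem:basic}
If $\va K$ is basic, then $\V(\va K)$ is locally finite, and its finite members with an irreducible unit are exactly the members of $\va K$.
\end{lemma}

\begin{proof}
Up to isomorphism, $\va K$ has finitely many $k$-generated members, and the $k$-generated free algebra of $\V(\va K)$ is a subdirect product of finitely many copies of them. So $\V(\va K)$ is locally finite, and each of its finite members lies in a variety generated by finitely many members of $\va K$. Now apply J\'onsson's Lemma.
\end{proof}

\section{Simple commutative idempotent residuated lattices}\label{sec:simple}

By a \emph{pair} $(\m B,D)$ we mean a finite Boolean algebra $\m B$ with a downset $D$ such that $0\in D$ and $1\notin D$. An \emph{embedding} $(\m B_0,D_0)\to(\m B,D)$ is a Boolean embedding $\varphi$ with $\varphi^{-1}[D]=D_0$.

Given a pair, take a new element $d^+$ for each $d\in D$, and put $b^+=1$ for $b\in B\setminus D$. Let
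\[
N=B\setminus\{1\},\qquad P=\{b^+:b\in B\},\qquad R=N\cup P,\qquad \ut=0^+.
\]
Let $\pi\colon R\to B$ fix $B$ and send $d^+$ to $d$ for $d\in D$. We order $R$ by
\[
x\le y\ :\Longleftrightarrow\ \pi(x)\le\pi(y)\ \text{ and }\ (x\in N\text{ or }y\in P).
\]
Thus $R$ is a copy of a subset of $B\times\{0,1\}$ that is closed under meets and contains the top, so it is a lattice. The Boolean lattice $B$ is a sublattice, $P$ is the set of elements above $\ut$, and $b\jn\ut=b^+$ for $b\in B$. Define a commutative product by
\[
xy=\begin{cases}
x\mt y&\text{if }x,y\in N,\\
x\jn y&\text{if }x,y\in P,\\
x&\text{if }x\in N\text{ and }y\in P.
\end{cases}
\]

\begin{theorem}\label{thm:R}\
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item These operations determine a simple commutative idempotent residuated lattice $\m R(\m B,D)$, in which
\[
x\to y=\begin{cases}
\neg x\jn\pi(y)&\text{if }x\in N,\\
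y&\text{if }x\in P\text{ and }x\le y,\\
\pi(y)&\text{if }x\in P\text{ and }x\nleq y.
\end{cases}
\]
\item The nontrivial subalgebras of $\m R(\m B,D)$ are the algebras $\m R(\m B_0,D\cap B_0)$, where $\m B_0$ is a subalgebra of $\m B$.
\item The embeddings $\m R(\m B_0,D_0)\to\m R(\m B,D)$ are exactly the maps induced by embeddings of pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The product is an ordinal sum of two semilattices, so it is associative and idempotent, and $\ut$ is its unit. To verify residuation, note that $b\le y\iff b\le\pi(y)$ for all $b\in B$ and $y\in R$.

Let $x\in N$. For $z\in N$, we have $xz\le y$ if and only if $x\mt z\le\pi(y)$, that is, $z\le\neg x\jn\pi(y)$. For $z\in P$, we have $xz=x$, and $x\le y$ if and only if $\neg x\jn\pi(y)=1$. This is equivalent to $z\le\neg x\jn\pi(y)$, since $1$ is the only element of $B$ above $z$.

Now let $x\in P$. For $z\in N$, we have $xz=z$, and $z\le y\iff z\le\pi(y)$. For $z\in P$, we have $xz\le y$ if and only if $x\le y$ and $z\le y$. If $x\nleq y$, then $\pi(y)\ne1$ and so $z\nleq\pi(y)$. This proves the formula. The only negative elements are $0$ and $\ut$, so the algebra is simple.

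(b) If $x\in N$, then $x\mt\ut=0$, and if $x\in P\setminus\{\ut\}$, then $x\to\ut=0$. Hence a nontrivial subuniverse $X$ contains $0$ and $1=0\to0$. It is therefore closed under
\[
\pi(x)=1\to x,\qquad \neg b=b\to0,\qquad b^+=b\jn\ut\qquad(b\in B),
\]
and so has the stated form with $B_0=X\cap B$. The converse is immediate from the formulas for the operations.

(c) The element $0$ is the only one strictly below $\ut$. Moreover, $1=0\to0$, $B=\{x:1\to x=x\}$, and $D=\{b\in B:b\jn\ut\ne1\}$. So an embedding of the algebras restricts to an embedding of the pairs, and is determined by it. The converse follows from (b).
\end{proof}

Call a pair $(\m B,D)$ \emph{thin} if
\[
x,y\in D\ \text{ and }\ x\jn y=1\quad\Longrightarrow\quad x\mt y=0,
\]
and call $x\in B$ a \emph{half} if $x\in D$ and $\neg x\in D$. For a prime $p$, let $\m F_p$ be the pair consisting of the power set of $\{1,\dots,2p\}$ and the downset of sets with at most $p$ elements. It is thin, and its halves are the sets with exactly $p$ elements.

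\begin{lemma}\label{lem:Fp}
Let $p$ and $q$ be primes.
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item The halves of $\m F_p$ are not contained in the union of two proper Boolean subalgebras.
\item If $\m F_p$ embeds into $\m F_q$, then $p=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each proper subalgebra there is a two-element set of points that none of its members separates. Given two such sets, choose a set $Y$ of one or two points of their union that meets each of them exactly once. The union has at most $|Y|+2$ points, and $p\ge2$, so $Y$ can be enlarged to a $p$-element set using points outside the union. This half lies in neither subalgebra.

(b) An embedding maps halves to halves. It therefore partitions $2q$ points into $2p$ blocks such that any $p$ blocks together have $q$ points. Exchanging one block for another shows that all blocks have the same size. So $p$ divides $q$.
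\end{proof}

For a set $S$ of primes, let $\va K_S$ consist of the trivial algebras and the isomorphic copies of the algebras $\m R(\m B,D)$ such that $(\m B,D)$ is thin and no $\m F_p$ with $p\notin S$ embeds into $(\m B,D)$.

\begin{proposition}\label{prop:KS}
The class $\va K_S$ is basic, and $\m R(\m F_p)\in\va K_S$ if and only if $p\in S$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:R}, the nontrivial members of $\va K_S$ are simple, the class is closed under subalgebras, and its $k$-generated members have at most $2\cdot2^{2^k}$ elements. The last claim follows from Theorem~\ref{thm:R}(c) and Lemma~\ref{lem:Fp}(b).
\end{proof}

\section{Tree sums}\label{sec:trees}

Let $\m A_1,\dots,\m A_k$ $(k\ge1)$ be disjoint finite members of $\va{CIdRL}$ with units $\ut_1,\dots,\ut_k$. We define $[\m A_1,\dots,\m A_k]$ on their union together with a new least element $0$, which is absorbing for the product. Each $\m A_i$ keeps its order and product. For $x\in A_i$ and $y\in A_j$ with $i<j$, we put
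\[
xy=yx=x,\qquad x\nleq y,\qquad y\le x\iff \ut_i\le x.
\]
Writing $\m 1$ for a trivial algebra and $\copyright$ for the Catalan sum of~\cite[Section~5]{GJM20}, we have $\m 1\mathbin{\copyright}\m B=[\m B]$ and $[\m A_1,\dots,\m A_k]\mathbin{\copyright}\m B=[\m B,\m A_1,\dots,\m A_k]$ for conservative summands. The point of the next lemma is that conservativity is not needed.

\begin{lemma}\label{lem:bracket}
$[\m A_1,\dots,\m A_k]$ is a member of $\va{CIdRL}$ with unit $\ut_k$, and its binary operations extend those of each $\m A_i$. The element $0\to z$ is the top of $\m A_1$, and $z\to0=0$ for $z\ne0$. For $x\in A_i$ and $y\in A_j$ with $i<j$,
\[
x\jn y=x\jn\ut_i,\qquad
x\mt y=\begin{cases}y&\text{if }\ut_i\le x,\\0&\text{otherwise,}\end{cases}\qquad
x\to y=0,\qquad y\to x=x.
\]
\end{lemma}

\begin{proof}
The product is an ordinal sum of semilattices, and the claims about joins, meets, and $0$ are read off from the order. Let $z\in A_h$. For $x,x'\in A_i$, we compare $zx\le x'$ with $z\le x\to x'$. Both fail if $h<i$, they are equivalent if $h=i$, and both say that $x\le x'$ if $h>i$. Now let $x\in A_i$ and $y\in A_j$ with $i<j$. Then $zx$ lies in a summand of index at most $i$, so $zx\nleq y$. Finally, $zy=z$ if $h\le i$, while for $h>i$ both $zy\le x$ and $z\le x$ say that $\ut_i\le x$.
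\end{proof}

Let $\tau$ be a finite rooted tree in which the children of each node are ordered from left to right. We write $s\anc t$ if $s$ is an ancestor of $t$ or $s=t$, and $s\sqcap t$ for the last common ancestor of $s$ and $t$. The first and last leaves descending from $s$ are denoted by $f(s)$ and $\ell(s)$. The total order $\sqsubseteq$ on the nodes lists each node before its descendants, and its subtrees from left to right.

Suppose that each leaf $t$ is labelled by a finite algebra $\m E_t\in\va{CIdRL}$ with unit $\ut_t$, and that the label is trivial whenever $t$ is a first child. The \emph{tree sum} of $\tau$ is obtained by applying the bracket at every inner node. We identify an inner node $s$ with the element $0$ of its bracket and put $E_s=\{s\}$. We also identify a trivially labelled leaf with its only element.

\begin{lemma}\label{lem:tree}
The unit of a tree sum is the unit of its last leaf, its binary operations extend those of the labels, and $s\to s=f(s)$ for each inner node $s$. If $x\in E_s$ and $y\in E_t$ with $s\sqsubset t$, then $xy=x$, $y\to x=x$, and:
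\begin{enumerate}[font=\upshape,label=(\roman*)]
\item if $s\anc t$, then $x<y$ and $x\to y=f(s)$;
\item otherwise, $x\to y=s\sqcap t$ and
\[
x\jn y=\begin{cases}x\jn\ut_s&\text{if $s$ is a leaf,}\\ \ut_{\ell(s)}&\text{otherwise,}\end{cases}\qquad
x\mt y=\begin{cases}y&\text{if $s$ is a leaf and }\ut_s\le x,\\ s\sqcap t&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the tree and Lemma~\ref{lem:bracket}. Only the case where $s$ and $t$ descend from different children of the root needs comment. Let $u$ be the unit of the summand containing $x$. By the induction hypothesis, $x\jn u$ is $x\jn\ut_s$ if $s$ is a leaf and $\ut_{\ell(s)}$ otherwise. In particular, $u\le x$ if and only if $s$ is a leaf and $\ut_s\le x$. This gives (ii).
\end{proof}

We now single out a family of trees. A \emph{scheme} $\Sigma$ consists of a finite chain $\Lambda$ of \emph{levels}, a finite chain $N_\infty$, finite chains $N_\lambda,H_\lambda,T_\lambda$ for each $\lambda\in\Lambda$, and a finite algebra $\m G_h\in\va{CIdRL}$ for each $h\in H_\lambda$. All these sets are disjoint, and any of the chains may be empty. The tree of $\Sigma$ is described as follows.
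\begin{enumerate}[1.]
\item Starting at the root, the rightmost branch lists $N_\lambda$ followed by a node $\bot_\lambda$, for each $\lambda\in\Lambda$ in turn, then $N_\infty$, and then a leaf $\ut$. The nodes in $N_\lambda$ and $N_\infty$ have one child each.
\item The children of $\bot_\lambda$ are, in order, the root of a subtree $Q_\lambda$, the elements of $T_\lambda$ as leaves, and the next node of the rightmost branch.
\item The leftmost branch of $Q_\lambda$ lists $H_\lambda$ followed by a leaf $\top_\lambda$. Each $h\in H_\lambda$ has one further child, a leaf labelled by $\m G_h$.
\end{enumerate}
All other leaves have trivial labels. We write $\m A(\Sigma)$ for the tree sum, and say that the elements coming from $N_\lambda$, $\bot_\lambda$, $Q_\lambda$, and $T_\lambda$ have \emph{level} $\lambda$. A \emph{subscheme} is obtained by discarding some levels, discarding some elements of the remaining chains, and replacing each remaining $\m G_h$ by a subalgebra.

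\begin{lemma}\label{lem:scheme}\
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item The subalgebras of $\m A(\Sigma)$ are the algebras $\m A(\Sigma')$, where $\Sigma'$ is a subscheme of $\Sigma$.
\item Each isomorphism $\m A(\Sigma)\to\m A(\Sigma')$ is induced by an isomorphism of schemes.
\item The negative elements of $\m A(\Sigma)$ form a chain, and each quotient is isomorphic to some $\m A(\Sigma')$ whose algebras $\m G_h$ are among those of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tree} gives
\[
x\to\ut=\begin{cases}
\ut&\text{if }x\in N_\infty\cup\{\ut\},\\
\top_\lambda&\text{if }x\in N_\lambda\cup\{\bot_\lambda\},\\
\bot_\lambda&\text{for all other $x$ of level }\lambda.
\end{cases}
\]
It also shows that $\top_\lambda\to x=\bot_\lambda$ for $x\in T_\lambda$, that $\top_\lambda\to x=h$ for $h\in H_\lambda$ and $x\in\{h\}\cup G_h$, and that $h\jn\ut$ is the unit of $\m G_h$.

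(a) By these formulas, a subuniverse containing an element of level $\lambda$ contains $\bot_\lambda$ and $\top_\lambda$. If it meets $\{h\}\cup G_h$, then it contains $h$ and meets $G_h$ in a subuniverse of $\m G_h$. It therefore comes from a subscheme. Conversely, the nodes of a subscheme are closed under $f$, $\ell$, and $\sqcap$, and these operations are computed in the same way in the tree of the subscheme. Lemma~\ref{lem:tree} then shows that $\m A(\Sigma')$ is a subalgebra.

(b) The elements $\bot_\lambda$ are those of the form $x\to\ut$ that lie strictly below $\ut$, and $\top_\lambda=\bot_\lambda\to\ut$. The formulas above then identify the sets $N_\infty$, $N_\lambda$, $T_\lambda$, $H_\lambda$, and $G_h$ and the unit of $\m G_h$ in terms of the operations. The orders of $\Lambda$ and of the other chains are given by $\sqsubseteq$, and hence by the product.

(c) The negative elements are the nodes of the rightmost branch. For such a node $n$, the congruence $\theta_n$ collapses the subtree at $n$ and nothing else. The quotient is represented by the elements $x$ with $nx=x$, with their original order and product. By Lemma~\ref{lem:tree}, it is the tree sum obtained by deleting the proper descendants of $n$, and this pruned tree again comes from a scheme.
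\end{proof}

For a class $\va K$ of finite members of $\va{CIdRL}$, let $\va K^\sharp$ consist of the isomorphic copies of the algebras $\m A(\Sigma)$ in which every $\m G_h$ belongs to $\va K$.

\begin{theorem}\label{thm:sharp}
Let $\va K$ be basic or empty.
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item $\va K^\sharp$ is basic, and it consists of conservative algebras if $\va K$ does.
\item For finite $\m G\in\va{CIdRL}$, we have $[[\m 1,\m G],\m 1]\in\va K^\sharp$ if and only if $\m G\in\va K$.
\item $\V(\emptyset^\sharp)=\va{SemCIdRL}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Any $k$ elements of $\m A(\Sigma)$ lie in a subscheme with at most $k$ levels, at most $k$ elements in its other chains, and every $\m G_h$ generated by at most $k$ elements. So $\va K^\sharp$ is uniformly locally finite. The remaining conditions follow from Lemma~\ref{lem:scheme}, and the bracket clearly preserves conservativity.

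(b) This algebra is $\m A(\Sigma)$ for a scheme with one level, one element $h$, and $\m G_h=\m G$. Apply Lemma~\ref{lem:scheme}(b).

(c) If every $H_\lambda$ is empty, then $\m A(\Sigma)$ is a chain by Lemma~\ref{lem:tree}. Conversely, list the elements other than $\ut$ of a finite commutative idempotent residuated chain in the order given by $xy=x$. By~\cite[Theorem~3.1]{GJM20}, the sequence of their signs determines the algebra, and it is empty or starts with a negative sign. Every such sequence is realized by a scheme with all $H_\lambda$ empty, using one level for each maximal run of positive signs. So $\emptyset^\sharp$ is the class of finite chains in $\va{CIdRL}$. These generate $\va{SemCIdRL}$, which is locally finite~\cite{Raf07}.
\end{proof}

\section{Conservative residuated lattices}\label{sec:conservative}

By~\cite[Theorem~5.5]{GJM20}, the finite commutative conservative residuated lattices are the algebras built from trivial ones by Catalan sums. They are therefore exactly the tree sums with trivial labels, and we identify them with their trees. Define
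\[
\m Z_0=\m 1,\qquad \m Z_{n+1}=[[\m 1,\m Z_n],\m 1].
\]

\begin{proposition}\label{prop:notlf}
Each $\m Z_n$ is generated by one element and has $4n+1$ elements. Hence $\va{CCsRL}$ is not locally finite.
\end{proposition}

\begin{proof}
Let $y$ be the element of $\m Z_0$, and suppose that it generates $\m Z_n$. In $\m Z_{n+1}$, the four new elements are $\ut$, $\bot=y\to\ut$, $\top=\bot\to\ut$, and $h=\top\to y$. Since $h\jn\ut$ is the unit of $\m Z_n$, the element $y$ generates $\m Z_{n+1}$.
\end{proof}

For the rest of this section, an \emph{algebra} is a commutative conservative residuated lattice, not necessarily finite. We define
\begin{gather*}
f(x)=x\to x,\qquad \ell(x)=x\jn\ut,\qquad x\anc y\ :\Longleftrightarrow\ x\le y\text{ and }xy=x,\\
x\prec y\ :\Longleftrightarrow\ \ell(x)<\ell(y)\text{ and }f(y)<f(x).
\end{gather*}
By Lemma~\ref{lem:tree}, the first three notions agree with the earlier ones in a finite algebra. There the positive elements are the leaves, and $x\prec y$ says that $y$ is a descendant of $x$ lying on neither the leftmost nor the rightmost branch from $x$. The \emph{depth} of an algebra is the supremum of the sizes of its finite $\prec$-chains.

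The following variant of the construction in~\cite[Theorem~5.1]{GJM20} does not increase the depth.

\begin{lemma}\label{lem:approx}
Let $X$ be a finite subset of an algebra $\m B$. There is a finite algebra $\m C$ with $X\subseteq C\subseteq B$ whose operations $\jn,\cdot,\ut,f$ are those of $\m B$, and whose operations $\mt,\to$ agree with those of $\m B$ whenever the latter take values in $C$. In particular, a universal sentence true in all finite algebras is true in all algebras.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $X\cup\{\ut\}$ under joins, and let $r=\bigl((\bigvee Y)\to\ut\bigr)\mt\bigwedge Y$. For $y\in Y$ we have $ry\le\ut$, so $ry=r\mt y=r$. Put $Y'=Y\cup\{r\}$ and $C=Y'\cup f[Y']$.

The set $C$ is closed under products by conservativity, and under $f$ because $f$ fixes positive elements. The positive elements of $\m B$ form a chain~\cite[Lemma~2.5]{GJM20}, so $y\jn f(y')$ is $y\jn\ut$ or $f(y')$ for $y,y'\in Y'$, and $C$ is closed under joins. The element $r$ is least in $C$, and it is absorbing because $rf(y)=ryf(y)=ry=r$. Hence $C$ is a finite residuated lattice, and the claims about $\mt$, $\to$, and $f$ follow as in Proposition~\ref{prop:fep}.
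\end{proof}

\begin{theorem}\label{thm:wqo}
For each $d$, the finite algebras of depth at most $d$ are well-quasi-ordered by embeddability, and the class of all algebras of depth at most $d$ is uniformly locally finite.
\end{theorem}

\begin{proof}
For a quasi-order $Q$, order the finite words over $Q$ as follows. The empty word is comparable only with itself. A nonempty word $u$ is below $v$ if some increasing injection of positions sends first to first, last to last, and each letter to one at least as large. By Higman's Lemma~\cite{Hig52}, applied to the interior letters, this is a well-quasi-order if $Q$ is.

Consider trees whose nodes are coloured from a fixed finite set. Put $\tau\preccurlyeq\tau'$ if some injection preserves the root, the colours, $\sqsubseteq$, $\sqcap$, $f$, and $\ell$. Such a map is an embedding of algebras by Lemma~\ref{lem:tree}. We show by induction on $d$ that $\preccurlyeq$ well-quasi-orders the trees of depth at most $d$. There are none for $d=0$.

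Call the union of the leftmost and rightmost branches of $\tau$ its \emph{frame}. Every node $y$ outside the frame satisfies $r\prec y$, where $r$ is the root, so the subtrees hanging from the frame have depth at most $d-1$. Divide the frame into \emph{segments}, namely maximal paths on which $f$ and $\ell$ are constant. Subtrees hang only from the last node of a segment. The \emph{letter} of a segment consists of the word of its colours and the word of the subtrees hanging from it. The \emph{code} of $\tau$ consists of the letter of the segment containing the root and the two words of letters of the remaining segments on the left and on the right. These two words are empty if $\tau$ is a path.

By the induction hypothesis, the codes are well-quasi-ordered componentwise. If the code of $\tau$ is below that of $\tau'$, the witnessing injections combine to a map preserving colours and $\sqsubseteq$. It preserves the root and $\sqcap$ because the first and last nodes of segments are preserved. It preserves $f$ and $\ell$ because the two leaves of the frame, and the first and last subtrees hanging from each segment, are preserved. So $\tau\preccurlyeq\tau'$, which completes the induction.

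Now colour each node of a finite algebra with generators $g_1,\dots,g_k$ by the set of indices $i$ for which it equals $g_i$. A colour-preserving embedding between two such algebras is onto. Hence there are only finitely many $k$-generated finite algebras of depth at most $d$; say they have at most $\beta$ elements. Suppose that $k$ elements of an arbitrary algebra of depth at most $d$ gave distinct values to $\beta+1$ terms. Applying Lemma~\ref{lem:approx} to these elements and the values of all subterms would give a finite algebra of depth at most $d$ in which the same happens, a contradiction.
\end{proof}

The next lemma says that an element outside a subtree cannot distinguish between leaves lying deep inside it.

\begin{lemma}\label{lem:local}
In any algebra, $\anc$ is a partial order containing $\prec$. Moreover, if $x\prec x'$ and ${*}\in\{\mt,\jn,\cdot,\to\}$, then the following hold.
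\begin{enumerate}[font=\upshape,label=(\alph*)]
\item If $x'\anc u*v$, then $x\anc u$ or $x\anc v$.
\item Let $a,b$ be positive with $x'\anc a$ and $x'\anc b$, and let $x\nanc u$. Then either $u*a=a$ and $u*b=b$, or $u*a=u*b$ and $x'\nanc u*a$. The same holds for $a*u$ and $b*u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}, we may work in a finite tree, where the first claim is clear.

(a) By Lemma~\ref{lem:tree}, $u*v$ is one of $u$, $v$, $u\sqcap v$, $f(u)$, $\ell(u)$, $\ell(v)$. The first three cases are immediate. If $x'\anc f(u)$, then $u$ and $x$ are ancestors of the same leaf, and so are comparable. If $u\anc x$, then $f(x)=f(x')=f(u)$, contrary to $x\prec x'$. So $x\anc u$. The last two cases are similar.

(b) If $u$ is a proper ancestor of $x$, then $u\mt a=ua=a\to u=u$, $u\jn a=a$, and $u\to a=f(u)$, and likewise for $b$. Also $x'\nanc f(u)$ by (a). Otherwise $u$ and $x$ are $\anc$-incomparable, so $u\sqcap a=u\sqcap x$, and $u\sqsubset a$ if and only if $u\sqsubset x$. By Lemma~\ref{lem:tree}, each of $u*a$ and $a*u$ is one of $a$, $u$, $\ell(u)$, $u\sqcap x$, and the case that applies does not depend on $a$. None of the last three elements descends from $x'$.
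\end{proof}

\section{The amalgamation property}\label{sec:ap}

A \emph{span} is a pair of embeddings $i_1\colon\m A\to\m B$ and $i_2\colon\m A\to\m C$. An \emph{amalgam} of it is an algebra $\m D$ with embeddings $j_1\colon\m B\to\m D$ and $j_2\colon\m C\to\m D$ such that $j_1i_1=j_2i_2$. It is a \emph{superamalgam} if, whenever $j_1(b)\le j_2(c)$, some $a\in A$ satisfies $b\le i_1(a)$ and $i_2(a)\le c$, and the same holds with $\m B$ and $\m C$ interchanged. A class has the \emph{(super)amalgamation property} if each of its spans has a (super)amalgam in the class.

We begin by reducing both properties to basic classes. Part (a) below is an instance of known transfer results~\cite{MMT14,FM24}, and part (b) is in the spirit of Maksimova's reduction for Heyting algebras~\cite{Mak77}.

\begin{theorem}\label{thm:transfer}
Let $\va K$ be basic.
\begin{enumerate}[font=\upshape,label=(\alph*)]
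\item If every span in $\va K$ has an amalgam in $\V(\va K)$, then $\V(\va K)$ has the amalgamation property.
\item If every span in $\va K$ has a superamalgam in $\V(\va K)$, then $\V(\va K)$ has the superamalgamation property.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\m A$ be a common subalgebra of $\m B,\m C\in\V(\va K)$. An amalgam is a model of the equations of $\V(\va K)$ together with the diagrams of $\m B$ and $\m C$, where elements of $A$ share their names. For a superamalgam, we add $b\nleq c$ whenever no $a\in A$ satisfies $b\le a\le c$, and symmetrically. A finite part of this theory is satisfied in any (super)amalgam of a suitable span of finitely generated subalgebras. By compactness and Lemma~\ref{lem:basic}, we may therefore assume that $\m B$ and $\m C$ are finite.

For a negative element $n$ of $\m B$ or $\m C$, let $\bar n$ be the least element of $A$ above $n$. Then $\theta_n$ restricts to $\theta_{\bar n}$ on $\m A$. If $n$ is irreducible, then $\bar n$ is irreducible in $\m A$, by distributivity. Conversely, if $k$ is irreducible in $\m A$ and we write $k=n_1\jn\dots\jn n_r$ with each $n_i$ irreducible in $\m B$, then $k=\bar n_1\jn\dots\jn\bar n_r$, so $k=\bar n_i$ for some $i$. The same holds in $\m C$.

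Call $(n,m)$ \emph{matched} if $n$ is irreducible in $\m B$, $m$ is irreducible in $\m C$, and $\bar n=\bar m$. By Lemma~\ref{lem:basic}, the embeddings of $\m A/\bar n$ into $\m B/n$ and $\m C/m$ then form a span in $\va K$. Choose a (super)amalgam for each matched pair, and let $\m D$ be their product, with the induced homomorphisms $j_1$ and $j_2$. Every irreducible element of $\m B$ occurs in a matched pair, and the join of these elements is $\ut$. So $j_1$ is injective, and likewise $j_2$. This proves (a).

For (b), suppose that $j_1(b)\le j_2(c)$. For each matched pair there is $a_{nm}\in A$ with $nb\le a_{nm}$ and $ma_{nm}\le c$. We prove by induction on the negative elements $k$ of $\m A$ that
\begin{equation}\label{eq:ind}
kb\le a\le c\quad\text{for some }a\in A.
\end{equation}
The case $k=\ut$ is what we need. The elements satisfying~\eqref{eq:ind} are closed under joins, so let $k$ be irreducible in $\m A$. It suffices to find $a\in A$ with $kb\le a$ and $ka\le c$, since then $kb\le ka\le c$.

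Let $n$ and $m$ range over the irreducible elements of $\m B$ and $\m C$, respectively, with $\bar n=\bar m=k$, and put $a_1=\bigvee_n\bigwedge_m a_{nm}$. Then $nb\le a_1$ and $ma_1\le c$ for all such $n$ and $m$. If $k$ is least in $\m A$, then $k=\bigvee n=\bigvee m$, and $a=a_1$ works. Otherwise, $k$ has a unique lower cover $k_0$ in $\m A$, and
\[
k=k_0\jn\bigvee n=k_0\jn\bigvee m.
\]
By the induction hypothesis, choose $a_0\in A$ with $k_0b\le a_0\le c$, and put
\[
a=\bigl(a_1\mt(k_0\to a_0)\bigr)\jn a_0.
\]
Since $nb\le b\le k_0\to a_0$, we have $nb\le a$. Also $k_0b\le a$, so $kb\le a$. Finally, $ma\le ma_1\jn a_0\le c$ and $k_0a\le a_0\le c$, so $ka\le c$.
\end{proof}

To handle the classes $\va K_S$, we adapt the method by which Henson~\cite{Hen72} obtained continuum many homogeneous digraphs: one forbids structures that cannot be created by free amalgamation. Thinness is what prevents the creation of new halves.

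\begin{lemma}\label{lem:thin}
Every span $(\m B_0,D_0)\to(\m B_i,D_i)$, $i=1,2$, of thin pairs has a thin amalgam $(\m B,D)$ such that, regarding all embeddings as inclusions:
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item if $x\le y$, where one of $x,y$ lies in $B_1$ and the other in $B_2$, then $x\le a\le y$ for some $a\in B_0$;
\item every half of $(\m B,D)$ lies in $B_1\cup B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\m B$ be the power set of the set of pairs $(\alpha_1,\alpha_2)$ of atoms of $\m B_1$ and $\m B_2$ that lie below the same atom of $\m B_0$. Identify $x\in B_i$ with $\{(\alpha_1,\alpha_2):\alpha_i\le x\}$. Then (a) holds, with $a$ the join of the atoms of $\m B_0$ that meet $x$.

Let $D$ be the downset generated by $D_1\cup D_2$. If $x\in B_1$ lies below $y\in D_2$, then an element $a$ as in (a) belongs to $D_2\cap B_0=D_0$, so $x\in D_1$. Hence $D\cap B_1=D_1$, and likewise $D\cap B_2=D_2$. In particular, $1\notin D$.

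Suppose that $x,y\in D$ and $x\jn y=1$. Choose $u,v\in D_1\cup D_2$ with $x\le u$ and $y\le v$. We claim that $u\mt v=0$. This is clear if $u$ and $v$ lie in the same $D_i$, so assume that $u\in D_1$ and $v\in D_2$. By (a), there is $a\in B_0$ with $\neg u\le a\le v$. Since $a\le v$ and $\neg a\le u$, both $a$ and $\neg a$ lie in $D_0$. Now $u\jn a=1$ and $v\jn\neg a=1$, so the thinness of the two given pairs yields $u\mt a=0$ and $v\mt\neg a=0$. This proves the claim.

It follows that $x\mt y=0$, so $(\m B,D)$ is thin. It also follows that $u\le\neg y\le x$, so $x=u$. Taking $y=\neg x$ gives (b).
\end{proof}

\begin{lemma}\label{lem:KSap}
For each set $S$ of primes, $\va K_S$ has the amalgamation property, and every span in $\va K_S$ has a superamalgam in $\V(\va K_S)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:R}(c), a span of nontrivial members of $\va K_S$ comes from a span of thin pairs. Let $(\m B,D)$ be its amalgam from Lemma~\ref{lem:thin}, and suppose that $\varphi$ embeds $\m F_p$ into $(\m B,D)$. By Lemma~\ref{lem:thin}(b), every half of $\m F_p$ lies in $\varphi^{-1}[B_1]\cup\varphi^{-1}[B_2]$. By Lemma~\ref{lem:Fp}(a), $\varphi$ therefore embeds $\m F_p$ into one of the pairs $(\m B_i,D_i)$, and so $p\in S$. Hence $\m R(\m B,D)$ is an amalgam in $\va K_S$.

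To see that it is a superamalgam, let $x\le y$, with $x$ and $y$ on different sides of the span. Choose $a\in B_0$ with $\pi(x)\le a\le\pi(y)$. If $x\in N$, then $x\le a\le y$. If $x\in P$, then also $y\in P$, and $x\le a^+\le y$.

It remains to treat a span over a trivial algebra, with sides $\m C_1,\m C_2\in\va K_S$. The product $\m C_1\times\m C_2$, with the maps $x\mapsto(x,\ut)$ and $y\mapsto(\ut,y)$, is a superamalgam in $\V(\va K_S)$, because $(x,\ut)\le(\ut,y)$ means that $x\le\ut\le y$. There is also an amalgam in $\va K_S$. This is obvious if one side is trivial, and otherwise we may amalgamate over the common subalgebra $\{0,\ut,1\}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every set $S$ of primes, $\V(\va K_S)$ is a locally finite variety of commutative idempotent residuated lattices with the superamalgamation property, and $\V(\va K_S)\subseteq\V(\va K_{S'})$ if and only if $S\subseteq S'$. In particular, exactly $2^{\aleph_0}$ subvarieties of $\va{CIdRL}$ have the amalgamation property.
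\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:KS}, Lemma~\ref{lem:basic}, Lemma~\ref{lem:KSap}, and Theorem~\ref{thm:transfer}. There are at most $2^{\aleph_0}$ varieties in a finite language.
\end{proof}

The logic of a subvariety $\va V$ of $\va{CIdRL}$ is an axiomatic extension of the full Lambek calculus with exchange, contraction, and mingle, in which both constants are interpreted as $\ut$. It proves $\alpha\to\beta$ exactly when $\va V\models\alpha\le\beta$, and distinct varieties have distinct logics~\cite{GJKO07}. It has \emph{Craig interpolation} if, whenever $\va V\models\alpha\le\beta$, some term $\gamma$ in the variables common to $\alpha$ and $\beta$ satisfies $\va V\models\alpha\le\gamma\le\beta$.

\begin{corollary}\label{cor:craig}
Continuum many axiomatic extensions of the full Lambek calculus with exchange, contraction, and mingle have Craig interpolation. Moreover, the first-order theories of continuum many subvarieties of $\va{CIdRL}$ have a model completion.
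\end{corollary}

\begin{proof}
Suppose that $\V(\va K_S)\models\alpha(\bar x,\bar y)\le\beta(\bar y,\bar z)$. Take a superamalgam of the free algebras on $\bar x,\bar y$ and on $\bar y,\bar z$ over the free algebra on $\bar y$. It satisfies $j_1(\alpha)\le j_2(\beta)$, and so provides an interpolant. The second claim holds because a locally finite variety with the amalgamation property has a model completion~\cite[p.~319, Corollary~1]{Whe76}.
\end{proof}

We next construct varieties containing $\va{SemCIdRL}$.

\begin{theorem}\label{thm:above}
Let $\va K$ be either empty or a basic class with the amalgamation property. Then $\va K^\sharp$ and $\V(\va K^\sharp)$ have the amalgamation property. In particular, continuum many locally finite varieties between $\va{SemCIdRL}$ and $\va{CIdRL}$ have the amalgamation property.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scheme}, a span in $\va K^\sharp$ is given by schemes $\Sigma_1$ and $\Sigma_2$ with a common subscheme $\Sigma_0$. We may assume that they have nothing else in common. Two chains that agree on their intersection have a common extension to a total order on their union. Use this to merge the two chains of levels, the two chains $N_\infty$, and, for each level $\lambda$ of $\Sigma_0$, the two versions of each of $N_\lambda$, $H_\lambda$, and $T_\lambda$. For each $h$ occurring in $\Sigma_0$, replace the span of algebras $\m G_h$ by an amalgam in $\va K$. Keep all other data of $\Sigma_1$ and $\Sigma_2$.

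The resulting scheme $\Sigma$ contains copies of $\Sigma_1$ and $\Sigma_2$ as subschemes, agreeing on $\Sigma_0$. So $\m A(\Sigma)$ is an amalgam in $\va K^\sharp$. By Theorems~\ref{thm:sharp} and~\ref{thm:transfer}, $\V(\va K^\sharp)$ has the amalgamation property and contains $\V(\emptyset^\sharp)=\va{SemCIdRL}$. By Lemma~\ref{lem:basic}, it is locally finite.

By Lemma~\ref{lem:KSap}, all this applies to $\va K=\va K_S$. The varieties $\V(\va K_S^\sharp)$ are distinct, since $[[\m 1,\m R(\m F_p)],\m 1]$ belongs to $\V(\va K_S^\sharp)$ exactly when $p\in S$.
\end{proof}

Conservativity, by contrast, places a strong restriction on amalgamation.

\begin{theorem}\label{thm:depth}
If a subvariety $\va V$ of $\va{CsRL}$ has the amalgamation property, then there is a finite bound on the depth of its commutative conservative members.
\end{theorem}

\begin{proof}
Suppose not. By compactness, some commutative conservative $\m B\in\va V$ contains elements $x_0\prec x_1\prec\cdots$ and $z$ such that $x_i\prec z$ for all $i$ and $\ell(z)<f(z)$. Put $a=f(z)$, $b=\ell(z)$, and
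\[
U=\{u\in B: x_i\nanc u\text{ for some }i\}.
\]
We have $x_i\prec a$ and $x_i\prec b$ for all $i$, so $a,b\notin U$. Every negative element lies in $U$, because $\ell(x_1)>\ut$ and so $x_1$ is not negative.

By Lemma~\ref{lem:local}(a), $U$ is a subuniverse. Each binary operation is idempotent on positive elements. Hence, by Lemma~\ref{lem:local}(b), $A=U\cup\{a\}$ is a subuniverse, and the map $i_2\colon A\to B$ that fixes $U$ and sends $a$ to $b$ is an embedding. Let $i_1$ be the inclusion, and let $\m D\in\va V$, with maps $j_1$ and $j_2$, be an amalgam of this span.

The element $n=(a\to b)\mt\ut$ lies in $U$ and differs from $\ut$, so $j_1(n)=j_2(n)\ne\ut$. Pass to a subdirectly irreducible, and hence conservative, quotient of $\m D$ in which this element still differs from $\ut$. Let $z_1$ and $z_2$ be the images there of $j_1(z)$ and $j_2(z)$. Using $j_1(a)=j_2(b)$ and the choice of the quotient, we obtain
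\[
z_1\ld z_1=z_2\jn\ut,\qquad z_1\ld z_1\nleq z_1\jn\ut,\qquad z_2\ld z_2\nleq z_2\jn\ut.
\]
If $z_1z_2=z_2$, then $z_2\le z_1(z_1\ld z_1)\le z_1$, so $z_1\ld z_1\le z_1\jn\ut$. If $z_1z_2=z_1$, then $z_1(z_2\ld z_2)=z_1z_2(z_2\ld z_2)\le z_1$, so $z_2\ld z_2\le z_1\ld z_1=z_2\jn\ut$. Both cases are contradictory.
\end{proof}

Together with Proposition~\ref{prop:notlf} and Theorem~\ref{thm:wqo}, this gives the following result.

\begin{corollary}\label{cor:fail}
No variety $\va V$ with $\va{CCsRL}\subseteq\va V\subseteq\va{CsRL}$ has the amalgamation property.
\end{corollary}

\begin{theorem}\label{thm:countable}
Exactly $\aleph_0$ subvarieties of $\va{CCsRL}$ have the amalgamation property, and all of them are locally finite.
\end{theorem}

\begin{proof}
Let $\va V$ be such a variety. By Theorem~\ref{thm:depth}, its conservative members, which generate it, have depth at most some $d$. By Theorem~\ref{thm:wqo}, $\va V$ is locally finite, and so it is determined by its finite conservative members. These form a downset in the countable well-quasi-order of finite commutative conservative algebras of depth at most $d$. Such a downset is determined by the finitely many minimal elements of its complement. Hence there are at most countably many choices for $\va V$.

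Conversely, let $\va L_0=\emptyset$ and $\va L_{n+1}=\va L_n^\sharp$. By Theorems~\ref{thm:sharp} and~\ref{thm:above}, the varieties $\V(\va L_n)$ for $n\ge1$ form an increasing sequence of locally finite subvarieties of $\va{CCsRL}$ with the amalgamation property. Since $\m Z_n\in\va L_{n+1}$, Proposition~\ref{prop:notlf} shows that this sequence is not eventually constant.
\end{proof}

We close by noting that the varieties of Theorem~\ref{thm:above}, including $\va{SemCIdRL}$, lack the superamalgamation property. Consider the chains $\m B=[\m 1,[\m 1,\m 1]]$ and $\m C=[\m 1,\m 1,\m 1]$ over their common subalgebra $\{\bot,\ut,\top\}$, and let $b\in B$ and $c\in C$ be the elements strictly between $\ut$ and $\top$. Two homomorphisms into some $\m A(\Sigma)$ that agree on this subalgebra are either both trivial, or send $c$ to a positive element of some level $\lambda$ and $b$ to $\ut$ or to some $\top_\mu$ with $\mu>\lambda$. So $b\le c$ holds in every amalgam in $\V(\va K^\sharp)$, although no element of the subalgebra lies between them. We do not know whether some locally finite subvariety of $\va{CIdRL}$ containing $\va{SemCIdRL}$ has the superamalgamation property.

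\end{document}
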